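\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbf L}
\newcommand{\DDD}{\mathcal D}
\newcommand{\PPP}{\mathcal P}
\newcommand{\vx}{\mathbf x}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title[Lattice points in a Conway chamber]
{A short proof of Shimada's bound for lattice points in a Conway chamber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
From the covering radius of the Leech lattice and the Cauchy--Schwarz
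inequality, we deduce a stronger form of Shimada's bound for projective
models of $K3$ surfaces, with no classification of holes and no machine
computation.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In characteristic $\ne 2$, the projective models of a given degree of a $K3$
surface $X$ fall into finitely many orbits under $\Aut(X)$, by results of
Sterk~\cite{Sterk} and of Lieblich and Maulik~\cite{LM}.
Shimada~\cite{Shimada} made this effective for the surfaces to which
Borcherds' method applies. His main theorem is an inequality in the even
unimodular lattice $\LL$ of signature $(1,25)$, and its proof runs by computer
through the $307$ classes of holes of the Leech lattice. We prove a stronger
inequality by considering a single auxiliary vector.

We begin with the definitions. Write $\ip{x,y}$ for the intersection form on
$\LL\otimes\R$, and $x^2$ for $\ip{x,x}$. Fix a connected component $\PPP$ of
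$\{x\mid x^2>0\}$. The \emph{Leech lattice} $\Lambda$ is the positive-definite
even unimodular lattice of rank $24$ in which $\|\lambda\|^2\ge4$ for all
$\lambda\neq0$. Reversing the sign of its form gives a lattice $\Lambda^-$.
A \emph{Weyl vector} is a primitive isotropic vector $w\in\LL$ in the closure
of $\PPP$ with $(w^\perp\cap\LL)/\Z w\cong\Lambda^-$. Its \emph{Leech roots}
are the vectors $r\in\LL$ with $r^2=-2$ and $\ip{r,w}=1$, and its
\emph{Conway chamber} is
\[
\DDD(w):=\{\,x\in\PPP\mid \ip{x,r}\ge0\ \text{for every Leech root } r\,\}.
\]
Conway~\cite{Conway} proved that $\DDD(w)$ is a fundamental domain in $\PPP$
for the group generated by the reflections in vectors of $\LL$ of square norm
$-2$.

\begin{theorem}\label{thm:main}
If $w$ is a Weyl vector and $v\in\DDD(w)\cap\LL$ has square norm $d$, then
\[
\ip{v,w}\le 56\,d+21 .
\]
\end{theorem}

This contains \cite[Theorem~1.2]{Shimada}, which has the same hypotheses and
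the bound $\phi(d)=\sqrt{1081}\,(529d+1)/23>756\,d$.

The application to $K3$ surfaces is made as in~\cite{Shimada}. Let the
N\'eron--Severi lattice $S_X$ of $X$ be embedded primitively in $\LL$, with the
ample classes in $\PPP$. Denote by $w_S$ the orthogonal projection of
$w\in\LL$ to $S_X\otimes\Q$, so that $\ip{v,w}=\ip{v,w_S}$ for $v\in S_X$.

\begin{corollary}\label{cor:K3}
Let $\mathcal W$ be a set of Weyl vectors such that the $\Aut(X)$-orbit of
each nef class of positive square norm meets $\DDD(w)$ for some
$w\in\mathcal W$. Then each orbit of nef classes of square norm $d>0$ contains
a class $v$ with $\ip{v,w_S}\le56\,d+21$ for some $w\in\mathcal W$.
\end{corollary}

In the setting of \cite[Corollary~1.6]{Shimada}, Borcherds' method supplies a
finite set $\mathcal W$, and in that of \cite[Corollary~1.8]{Shimada} one Weyl
vector suffices. Thus $\phi(d)$ may be replaced by $56\,d+21$ in both.

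The idea of the proof is this. If a vector $u$ satisfies $\ip{u,r}\ge1$ for all
Leech roots $r$, then the covering radius of $\Lambda$ gives
$2\ip{u,w}\le u^2$ at once. The vector $v$ fails this condition only at the
Leech roots orthogonal to it. These form a Dynkin diagram with at most $25$
nodes, and we repair the failure by passing to $u=112\,v+\rho$, where $-\rho$
is half the sum of the positive roots of that diagram.

Apart from textbook facts on root systems, the proof quotes only the value
$\sqrt2$ of the covering radius. This value already underlies Conway's theorem,
and it is also the starting point of~\cite{Shimada}. It can be obtained without
listing any holes~\cite{BLeech}.

The closest earlier work is Borcherds' algorithm for classifying the vectors of
$\LL$ (\cite{BThesis}, \cite[Sections~1 and~2]{BClass}), to which we owe two
ideas. He observes that $w$ can be subtracted from $v$ without leaving the
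closed chamber when no root is orthogonal to $v$; this is the case $\rho=0$ of
our argument. He also relates $\ip{v,w}$ to $\rho^2$ for $d=2$ and for certain
vectors with $d=4$. When there are roots orthogonal to $v$, his algorithm
subtracts a highest root, which lowers $d$ by $2$ and $\ip{v,w}$ by a Coxeter
number minus one. A linear bound can also be extracted from that descent, using
his treatment of the steps that leave the chamber and of the isotropic vectors
at which it stops. The vector $u$ makes the descent and both of these analyses
unnecessary. It is modelled on the familiar way of turning a multiple of a nef
and big divisor on a surface into an ample one by subtracting exceptional
curves.

Section~\ref{sec:review} collects the background. We construct $u$ in
Section~\ref{sec:walls} and deduce Theorem~\ref{thm:main} in
Section~\ref{sec:proof}. Section~\ref{sec:examples} is a supplement, not needed
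for the theorem, in which we find the exact maximum of $\ip{v,w}$ for each $d$.

\section{Leech roots and root systems}\label{sec:review}

Here are the two results that we quote.

\begin{theorem}[Conway, Parker and Sloane {\cite[Chapter~23]{CS}}; see also
\cite{BLeech}]\label{thm:cover}
Every point of $\Lambda\otimes\R$ is at distance at most $\sqrt2$ from some
point of $\Lambda$.
\end{theorem}

\begin{theorem}[{\cite[Chapter~VI and Plates]{Bourbaki}}; see also
{\cite[Corollary~1.1.3]{BThesis}}]\label{thm:ADE}
In a negative-definite lattice, let $\Delta$ be a linearly independent set of
vectors of square norm $-2$ such that $\ip{r,s}\ge0$ for distinct
$r,s\in\Delta$. Then $\Delta$ is a basis of a root system whose components have
types $A_n$, $D_n$, $E_6$, $E_7$, $E_8$, with Coxeter numbers $n+1$, $2n-2$,
$12$, $18$, $30$ respectively. Let $\rho$ be the vector in the real span of
$\Delta$ with $\ip{\rho,r}=1$ for all $r\in\Delta$. If the components have
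ranks $n_i$ and Coxeter numbers $h_i$, then
\[
-\rho^2=\sum_i \frac{n_i\,h_i\,(h_i+1)}{12}.
\]
\end{theorem}

From now on a Weyl vector $w$ is fixed. The next lemma is the usual dictionary
between Leech roots and points of $\Lambda$, which goes back to~\cite{Conway}.

\begin{lemma}\label{lem:Leech}
{\rm(1)} Distinct Leech roots $r,s$ satisfy $\ip{r,s}\ge0$.

{\rm(2)} For each $u\in\LL\otimes\R$ with $\ip{u,w}>0$, there is a Leech root
$r$ such that
\[
2\,\ip{u,w}\,\ip{u,r}\le u^2 .
\]
\end{lemma}

\begin{proof}
As $\LL$ is unimodular and $w$ is primitive, some $f\in\LL$ has $\ip{f,w}=1$.
After subtracting $(f^2/2)\,w$ from $f$, we have $f^2=0$. Then $\LL$ is the
orthogonal sum of $\Z w+\Z f$ and a copy of $\Lambda^-$. Write
$(\alpha,\beta,\vx)$ for $\alpha w+\beta f+\vx$. This vector has square norm
$2\alpha\beta-\|\vx\|^2$, and its intersection number with $w$ is $\beta$. So
the Leech roots are the vectors $r_\lambda=(\|\lambda\|^2/2-1,\,1,\,\lambda)$
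with $\lambda\in\Lambda$.

If $u=(\alpha,\beta,\vx)$, then the second coordinate of $u-\beta r_\lambda$
vanishes, and hence $(u-\beta r_\lambda)^2=-\|\vx-\beta\lambda\|^2$. Expanding
the left side, we get
\[
2\beta\,\ip{u,r_\lambda}=u^2+\|\vx-\beta\lambda\|^2-2\beta^2 .
\]
For $u=r_\mu$ with $\mu\ne\lambda$, the right side is
$\|\mu-\lambda\|^2-4\ge0$, which proves~(1). For~(2), use
Theorem~\ref{thm:cover} to choose $\lambda$ with
$\|\vx/\beta-\lambda\|^2\le2$.
\end{proof}

\section{Moving a lattice point away from the walls}\label{sec:walls}

Let $v\in\DDD(w)\cap\LL$ and $d:=v^2$. Then $d\ge2$, and the real vector space
$v^\perp$ is negative-definite of dimension $25$. Let $\Delta$ be the set of
Leech roots in $v^\perp$.

The set $\Delta$ is linearly independent. Indeed, write a linear relation as
$\sum_{r\in I}c_r r=\sum_{s\in J}c_s s$, with $I,J\subset\Delta$ disjoint and
all coefficients positive, and call this vector $y$. By
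Lemma~\ref{lem:Leech}(1) we have $y^2\ge0$, so $y=0$. Intersecting each side
with $w$ shows that $I$ and $J$ are empty.

Hence Theorem~\ref{thm:ADE} applies to $\Delta$. Let $\rho\in v^\perp$ be the
vector defined there (zero if $\Delta$ is empty), and put $N:=-\rho^2$. Since
$|\Delta|\le25$, all the Coxeter numbers are at most $48$, and therefore
\begin{equation}\label{eq:N}
0\le N\le \frac{25\cdot48\cdot49}{12}=4900 .
\end{equation}
Moreover $w-\rho$ is orthogonal to $\Delta$, hence to $\rho$, so that
\begin{equation}\label{eq:rhow}
\ip{\rho,w}=-N .
\end{equation}

\begin{proposition}\label{prop:u}
The vector $u:=112\,v+\rho$ satisfies $\ip{u,r}\ge1$ for every Leech root $r$.
\end{proposition}

\begin{proof}
The number $a:=\ip{v,r}$ is a non-negative integer. If $a=0$, then
$r\in\Delta$ and $\ip{u,r}=\ip{\rho,r}=1$. Let $a\ge1$. The projection
$r-(a/d)\,v$ of $r$ to $v^\perp$ has square norm $-(2+a^2/d)$, so the
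Cauchy--Schwarz inequality in $v^\perp$ gives
\[
\ip{\rho,r}^2\le N\Bigl(2+\frac{a^2}{d}\Bigr)
\le 4900\cdot\frac52\,a^2<(111\,a)^2 .
\]
Thus $\ip{u,r}\ge112\,a-111\,a\ge1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Put $b:=\ip{v,w}$. By \eqref{eq:N} and \eqref{eq:rhow}, the vector $u$ of
Proposition~\ref{prop:u} satisfies
\[
u^2=112^2\,d-N>0,\qquad \ip{u,w}=112\,b-N .
\]
We have $2\ip{u,w}\le u^2$. This is clear if $\ip{u,w}\le0$, and otherwise it
follows from Lemma~\ref{lem:Leech}(2) and Proposition~\ref{prop:u}. Hence
$224\,b-2N\le112^2\,d-N$, that is,
\[
b\le 56\,d+\frac{N}{224}<56\,d+22 .
\]
Since $b$ is an integer, the theorem follows. \qed

\section{Examples and remarks}\label{sec:examples}

Two examples of Borcherds show how large $\ip{v,w}$ can be. In each, we use
Conway's theorem to move $v$ into $\DDD(w)$ by an isometry of $\LL$.

\begin{example}\label{ex:D24}
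Write $\LL$ as the orthogonal sum of the negative-definite Niemeier lattice of
type $D_{24}$ and a plane $\Z e+\Z e'$ with $e^2=e'^2=0$ and $\ip{e,e'}=1$.
The vector $v=(d/2)\,e+e'$ has square norm $d$, and
$\ip{v,w}=1+46\,(1+d/2)=23\,d+47$ by \cite[Lemma~2.4]{BClass}.
\end{example}

\begin{example}\label{ex:D25}
There is a vector $v$ of square norm $4$ whose orthogonal complement in $\LL$
is the root lattice of type $D_{25}$. It has $\ip{v,w}=140$ by
\cite[Theorem~2.8 and Example~2.9]{BClass}.
\end{example}

These examples are extremal. To see this, we replace the Cauchy--Schwarz
inequality by a closer look at Dynkin diagrams, which in effect lowers the
multiplier $112$ to $46$. The further facts on ordinary and extended diagrams
used below are in \cite[Chapters~V and~VI]{Bourbaki}.

\begin{proposition}\label{prop:sharp}
For an even integer $d>0$, the maximum of $\ip{v,w}$ over all
$v\in\DDD(w)\cap\LL$ with $v^2=d$ is $23\,d+47$ if $d\ne4$, and $140$ if $d=4$.
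\end{proposition}

\begin{proof}
Only the upper bound remains to be shown. Keep the notation $\Delta$, $\rho$,
$N$, $b$, and write $x'$ for the orthogonal projection of $x$ to
$\Delta^\perp$. Then $w'=w-\rho$, $\ip{w',v}=b$ and $w'^2=\ip{w',w}=N$.

\smallskip
\noindent\textbf{Case 1:} $|\Delta|=25$.
Here $w'\in\R v$, so $b^2=Nd$. If $\Delta$ has type $D_{25}$, then
$b=70\sqrt d$ and $d$ is an even square. So either $d=4$ and $b=140$, or
$d\ge16$ and $b<23\,d$. For type $D_{24}+A_1$ we have $N=4324+1/2$. For every
other type the Coxeter numbers are at most $44$, and $N\le4125$. In these cases
\[
b^2\le4324\,d+d/2\le 4324\,d+(23\,d-47)^2=(23\,d+47)^2 .
\]

\noindent\textbf{Case 2:} $|\Delta|\le24$.
Here $N\le24\cdot46\cdot47/12=92\cdot47$. Assume that $b>23\,d+47$, and put
$x_t:=t\,v-w'\in\Delta^\perp$. The polynomial $x_t^2=d\,t^2-2b\,t+N$ is
negative at $t=46$, so it has two real zeros, and the larger one $K$ exceeds
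both $46$ and $b/d$. The isotropic vector $z:=x_K$ satisfies
\[
\ip{z,v}=Kd-b>0,\qquad \ip{z,w}=Kb-N=K(Kd-b)>0 .
\]
For $t$ slightly less than $K$, Lemma~\ref{lem:Leech}(2) gives a Leech root
$r_\lambda$ with $\ip{x_t,r_\lambda}<0$. By the proof of that lemma, $\lambda$
can be kept bounded as $t\to K$. So one Leech root $r$ serves for a sequence
of values of $t$ tending to $K$. Then $r\notin\Delta$ and $\ip{z,r}\le0$,
whence
\begin{equation}\label{eq:46}
\ip{w,r'}=\ip{w',r}\ge K\ip{v,r}>46 .
\end{equation}

As $z$ is a nonzero vector in the closure of $\PPP$ and $\ip{z,r'}\le0$, the
vector $r'$ is not in $\PPP$. It is not in $-\PPP$ either, because
$\ip{v,r'}>0$. So $r'^2\le0$, and the Gram matrix of $\Delta\cup\{r\}$ is
negative semi-definite. The connected component $\Gamma$ of $r$ in
$\Delta\cup\{r\}$ is therefore an ordinary or extended Dynkin diagram with at
most $25$ nodes. Let $h$ be its Coxeter number.

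Suppose that $\Gamma$ is extended. Then $h\le46$, and there are positive
integers $m_s$ with sum $h$ such that $\delta=\sum_{s\in\Gamma}m_s s$ is
orthogonal to $\Gamma$, and hence to $\Delta$. Thus $r'=\delta/m_r$ and
$\ip{w,r'}=h/m_r\le46$, contrary to \eqref{eq:46}.

Suppose that $\Gamma$ is ordinary, so that $h\le48$. The longest element $g$
of the Weyl group of $\Delta$ is an involution that fixes $w'$ and sends $\rho$
to $-\rho$. Hence $2w'=w+g(w)$. The vector $g(r)$ belongs to the root system
with basis $\Gamma$, so the sum $\ip{w,g(r)}$ of its coefficients is at most
$h-1$. Thus $2\ip{w',r}=1+\ip{w,g(r)}\le48$, again contrary to \eqref{eq:46}.
\end{proof}

\begin{remark}
By Proposition~\ref{prop:sharp}, Corollary~\ref{cor:K3} also holds with the
bound $23\,d+48$. We do not claim that this is optimal for any particular $K3$
surface.
\end{remark}

\end{document}
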